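\documentclass{amsart}
\usepackage{amssymb}

\title[Arithmetic Dimension and Essential Dimension]{Arithmetic Dimension and Essential Dimension\\ of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\ed}{\op{ed}}
\newcommand{\ad}{\op{ad}}
\newcommand{\pd}{\op{pd}}
\newcommand{\trdeg}{\op{trdeg}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Gal}{\op{Gal}}
\newcommand{\Br}{\op{Br}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
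\newcommand{\Sha}{\op{Sha}}

\begin{document}

\begin{abstract}
The essential dimension of a finite group $G$ counts the parameters needed to describe all $G$-extensions of all fields. The arithmetic dimension counts those needed for number fields only. The second number was known to be smaller than the first in some cases, by a bounded factor. We show that it can be exponentially smaller. For the extraspecial group $2^{1+2m}_+$ we construct a polynomial with $2m+3$ parameters which yields every extension of every number field with this group, although a generic polynomial needs at least $2^m$ parameters. The double covers of $S_n$ behave similarly. More generally, for groups $G$ of bounded exponent, the arithmetic dimension of every quotient of $G$ is polynomially bounded in the essential dimension of $G$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is a field of characteristic zero and $G$ is a finite group. A {\it family\/} for $G$ is a $G$-torsor $X\to Y$ where $Y$ is a $k$-scheme of finite type. Its {\it dimension\/} is $\dim Y$. A $G$-torsor $T$ over a field $K\supset k$ is a {\it member\/} of the family if it is isomorphic to the fiber over a point of $Y(K)$. Equivalently, there is a $G$-equivariant $k$-morphism $T\to X$.

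The {\it essential dimension\/} $\ed_k T$ is the least dimension of a family having $T$ as a member. The essential dimension $\ed_k G$ of Buhler and Reichstein \cite{BR97} is the least dimension of a family having as members all $G$-torsors over all fields $K\supset k$. Now let $k$ be a number field. If we only ask for the torsors over the finite extensions of $k$, we get the {\it arithmetic dimension\/} $\ad_k G$, a notion which goes back to O'Neil \cite{ON12}. If we only ask for the torsors over $k$, we get the {\it parametric dimension\/} $\pd_k G$, studied by K\"onig and Neftin \cite{KN22}. For every number field $K\supset k$ we have
$$
\pd_K G\leq \ad_k G\leq \ed_k G.
$$

The problem considered here is how much one gains by restricting to number fields. It is known that one gains something. By the Hasse--Minkowski theorem, four parameters suffice for the $(\ZZ/2)^5$-extensions of $\QQ$; see \cite[Theorem 3.4]{ON12}, \cite[Appendix]{KN22} and \cite{DKLN21}. Examples of this kind save a bounded factor. They leave open whether $\ed_kG$ is bounded by a constant multiple, or at least by a fixed power, of $\ad_kG$. As far as we know this was open for $\pd_k G$ as well. It is shown in \cite{KN22} that two parameters always suffice over almost all completions of $k$, but this gives no bound for $\pd_kG$.

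We show that there is no such polynomial bound, over any number field $k$. For the extraspecial group $2^{1+2m}_+$ we find
$$
\ad_k 2^{1+2m}_+\leq 2m+3,\qquad \ed_k 2^{1+2m}_+=2^m
$$
(Corollary~\ref{extraspecial.cor}). The upper bound is attained by a single polynomial with independent parameters (Theorem~\ref{polynomial.thm}). The double covers of $S_n$ and $A_n$, whose essential dimension is $2^{n/2+o(n)}$, have arithmetic dimension at most $3n$ (Theorem~\ref{double.thm}).

The first example reflects a general difference between the two invariants. Jensen, Ledet and Yui \cite{JLY02} conjectured that essential dimension does not increase on passing to a quotient group. This is false \cite{MR10}, and the increase can be exponential even for groups of exponent 4. We prove that
$$
\ad_k G/N\leq (2\ed_k G)^{1+3\log_2 e}
$$
for every non-trivial group $G$ of exponent $e$ and every normal subgroup $N$ (Theorem~\ref{quotient.thm}). For nilpotent groups of bounded class and exponent, $\ad_kG$ is bounded by a polynomial in $\log |G|$ (Corollary~\ref{nilpotent.cor}). All of these are upper bounds. We do not address the expectation of \cite{KN22} that $\pd_kG$ is unbounded.

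The arithmetic input is that embedding problems over number fields become solvable over extensions of small degree. In section~\ref{secant.section} we show how to remove such an extension at a small cost in dimension. In section~\ref{accessory.section} we use the same argument to answer, in characteristic zero, a question of Shukla \cite{Sh26} on the essential dimension of $p$-groups after a finite extension.

\section{Families and finite extensions}\label{secant.section}

We recall some standard facts. Let $T$ be a $G$-torsor over $K$ and let $X$ be a quasi-projective $k$-scheme with an action of $G$. The twist $X_T$ is a $K$-form of $X$ whose $K$-points are the equivariant morphisms $T\to X$. If $V$ is a $G$-module, then $V_T$ is a $K$-vector space, by Hilbert's Theorem 90. Hence $T$ maps equivariantly to every non-empty $G$-stable open subset of $V$.

If $V$ is faithful, then $\ed_kG$ is the least transcendence degree of a $G$-stable subfield of $k(V)$, containing $k$, on which $G$ acts faithfully \cite{BR97}. It is also the essential dimension of the {\it generic torsor\/} $k(V)/k(V)^G$. It does not increase if we enlarge $k$ or pass to a subgroup of $G$.

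We will use the theorem of Karpenko and Merkurjev \cite{KM08} in the following form. {\it Let $G$ be a $p$-group and let $k$ contain a primitive $p$th root of unity $\zeta_p$. Then the essential dimension of the generic $G$-torsor is the least dimension of a faithful representation of $G$ over $k$, and it is unchanged by field extensions of degree prime to $p$.}

\begin{prop}\label{secant.prop}
Let $X\to Y$ be a family of dimension $d$ and let $\delta\geq1$ be an integer. There is a family $X'\to Y'$ of dimension at most $\delta(d+1)-1$ with the following property. If $T$ is a $G$-torsor over $K$ and $T_L$ is a member of $X\to Y$ for some extension $L/K$ of degree at most $\delta$, then $T$ is a member of $X'\to Y'$.
\end{prop}

\begin{proof}
Replacing $Y$ by the disjoint union of the strata of an affine stratification, we may assume that $X$ is affine. Embed $X$ equivariantly as a closed subscheme of a $G$-module $W$. Then $X$ lies in the open set $W^\circ$ of points with trivial stabilizer. Let $\Sigma\subset W$ be the closure of
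$$
\{\lambda_1x_1+\dots+\lambda_\delta x_\delta\mid x_i\in X,\ \lambda_1+\dots+\lambda_\delta=1\}.
$$
It is $G$-stable, defined over $k$, and of dimension at most $\delta d+\delta-1$. Set $X':=\Sigma\cap W^\circ$ and $Y':=X'/G$.

If $T_L$ is a member of $X\to Y$, then $X_T\subset W_T$ has an $L$-point $x$. Let $A$ be the affine span of the Galois conjugates of $x$. It is an affine subspace of $W_T$ defined over $K$. It lies in $\Sigma_T$, because $x$ has at most $\delta$ conjugates. The open subset $A\cap W^\circ_T$ of $A$ contains $x$, so it is not empty. Since $K$ is infinite, it has a $K$-point. Thus $X'_T(K)\neq\emptyset$.
\end{proof}

\begin{cor}\label{degree.cor}
For every $G$-torsor $T$ over $K$ and every finite extension $L/K$ we have
$$
\ed_kT+1\leq [L:K]\,(\ed_kT_L+1).
$$
\end{cor}

\begin{cor}\label{ad.cor}
Let $k$ be a number field and let $X\to Y$ be a family of dimension $d$. Suppose that every $G$-torsor over a number field $K\supset k$ becomes a member over some extension of $K$ of degree at most $\delta$. Then $\ad_kG\leq\delta(d+1)-1$.
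\end{cor}

\section{Central quotients}\label{central.section}

In sections \ref{central.section}--\ref{double.section} the field $k$ is a number field.

\begin{thm}\label{central.thm}
Assume that $\zeta_p\in k$ and that the center $Z(G)$ is an elementary abelian $p$-group. If $C\subset Z(G)$ is a subgroup of order $p^c$, then
$$
\ad_kG/C\leq p\,(\ed_kG-c+1)-1.
$$
\end{thm}

The proof follows three lemmas. Let $V=\bigoplus_{i=1}^rV_i$ be a faithful $G$-module where the $V_i$ are irreducible over $k$. The torus $D:=\Gm^r$ acts on $V$ by scalars on each $V_i$. This action commutes with $G$, and our assumptions imply that $Z(G)\subset D$.

Order $\ZZ^r$ lexicographically. For a non-zero polynomial $f$ on $V$, let $f_{\max}$ be its multihomogeneous component of highest multidegree, and let $\deg f\in\ZZ^r$ be this multidegree. Both notions extend multiplicatively to $k(V)^*$ and are compatible with the action of $G$. For a subfield $F\subset k(V)$ containing $k$, let $F_{\max}$ be the field generated by the $f_{\max}$ with $f\in F^*$. The first lemma is the multihomogenization of Kraft, L\"otscher and Schwarz \cite[\S2]{KLS09} (see \cite{Lo10} for arbitrary base fields), stated for subfields instead of covariants.

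\begin{lem}\label{max.lem}
Let $F\subset k(V)$ be a $G$-stable subfield on which $G$ acts faithfully. Then $F_{\max}$ is stable under $G$ and $D$, the group $G$ acts faithfully on it, and $\trdeg_kF_{\max}\leq\trdeg_kF$.
\end{lem}

\begin{proof}
Stability is clear. Suppose that $f_1,\dots,f_n\in F^*$ satisfy a non-zero polynomial $P$ over $k$. Give the $i$th variable the weight $\deg f_i$. Then the part of $P$ of highest weight vanishes on the $(f_i)_{\max}$. This proves the inequality.

By the normal basis theorem, $F$ contains a copy $U$ of any given irreducible $G$-module. The elements of $U$ whose degree is not maximal form, together with $0$, a proper submodule. So $\deg$ is constant on $U\setminus\{0\}$, and $f\mapsto f_{\max}$ embeds the $G$-module $U$ in $F_{\max}$. Hence $G$ acts faithfully on $F_{\max}$.
\end{proof}

\begin{lem}\label{torus.lem}
There is a family for $G/C$ of dimension at most $\ed_kG-c$ whose members include all $G/C$-torsors which lift to $G$-torsors.
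\end{lem}

\begin{proof}
By Lemma~\ref{max.lem} there is a $G$-stable subfield $F\subset k(V)$ of transcendence degree $\ed_kG$ which is generated by $D$-semi-invariants and on which $G$ acts faithfully. Since $\SL_r(\ZZ)\to\SL_r(\ZZ/p)$ is surjective, $C$ is the $p$-torsion subgroup of a subtorus $S\subset D$ of dimension $c$. Let $\Lambda\subset\Hom(S,\Gm)\simeq\ZZ^c$ be the group of weights of the $S$-semi-invariants in $F^*$. The natural map
\begin{equation}\label{C.eqn}
C\to\Hom(\Lambda,\mu_p)
\end{equation}
is injective, because $C$ acts faithfully on $F$. Hence $\Lambda$ has rank $c$ and (\ref{C.eqn}) is bijective. Choose semi-invariants $y_1,\dots,y_c\in F^*$ whose weights form a basis of $\Lambda$, and set $E:=F^S$. Then $F=E(y_1,\dots,y_c)$ and the $y_j$ are algebraically independent over $E$. So $\trdeg_kE=\ed_kG-c$.

We claim that the kernel of the action of $G$ on $E$ is $C$. It clearly contains $C$. Let $g$ act trivially on $E$. Then $g(y_j)/y_j$ lies in $E$. It is a root of unity since $g$ has finite order, and so it lies in $k$. Thus $g$ multiplies every semi-invariant of weight $\lambda$ by $\eta(\lambda)$, where $\eta\colon\Lambda\to k^*$ is a homomorphism. As $G$ preserves weights and acts faithfully on $F$, it follows that $g\in Z(G)$. Hence $g^p=1$, the values of $\eta$ lie in $\mu_p$, and $g\in C$ by the bijectivity of (\ref{C.eqn}).

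Choose an affine model $X$ of $E$ on which $G/C$ acts freely. We have a $G$-equivariant rational map $V\dashrightarrow X$. Every $G$-torsor $T$ maps equivariantly to its domain of definition, and so $T/C$ maps equivariantly to $X$.
\end{proof}

\begin{lem}\label{brauer.lem}
Finitely many classes of order dividing $p$ in the Brauer group of a number field $K$ have a common splitting field $K(\sqrt[p]{t})$ of degree $p$.
\end{lem}

\begin{proof}
Choose a non-empty finite set of finite places which contains all those where one of the classes is non-trivial. Let $t\in K$ have valuation 1 at these places and be negative at all real places. Over $K(\sqrt[p]{t})$ all the classes are trivial at every place. Hence they are trivial, by the theorem of Albert, Brauer, Hasse and Noether.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{central.thm}]
The obstruction to lifting a $G/C$-torsor over a number field $K\supset k$ lies in $H^2(K,C)\simeq\Br(K)[p]^c$. By Lemma~\ref{brauer.lem} it vanishes over an extension of degree $p$. Now apply Corollary~\ref{ad.cor} with $\delta=p$ to the family of Lemma~\ref{torus.lem}.
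\end{proof}

Let $H\subset\GL_p(\QQ(\zeta_p))$ be generated by the cyclic permutation matrix and the matrix $\op{diag}(1,\zeta_p,\dots,\zeta_p^{p-1})$. It has order $p^3$ and center $\mu_p$. The extraspecial group $p^{1+2m}_+$ is the quotient of $H^m$ by the kernel of the product map $\mu_p^m\to\mu_p$.

\begin{cor}\label{extraspecial.cor}
If $\zeta_p\in k$, then
$$
\ad_kp^{1+2m}_+\leq p(p-1)m+2p-1\quad\text{and}\quad\ed_kp^{1+2m}_+=p^m.
$$
In particular, there is no number field $k$ for which $\ed_kG$ is bounded by a polynomial in $\ad_kG$, or by a polynomial in $\pd_kG$.
\end{cor}

\begin{proof}
We have $\ed_kH^m\leq pm$, so Theorem~\ref{central.thm} with $c=m-1$ gives the inequality. The irreducible complex representations of $p^{1+2m}_+$ which are non-trivial on the center have dimension $p^m$. The tensor product of the standard representations of the $m$ factors $H$ is one of them, and it is faithful and defined over $k$. So the equality follows from \cite{KM08}. For the last statement take $p=2$.
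\end{proof}

\section{Arbitrary quotients}\label{quotient.section}

\begin{thm}\label{quotient.thm}
Let $G$ be a non-trivial finite group of exponent $e$ and let $N$ be a normal subgroup.
\begin{enumerate}
\item If $N$ is solvable of derived length $\ell$, then $\ad_kG/N<e^{3\ell}(\ed_kG+1)$.
\item In general, $\ad_kG/N\leq(2\ed_kG)^{1+3\log_2e}$.
\end{enumerate}
\end{thm}

The point of the next lemma is that the degree does not depend on the order of the module. We use local Tate duality and Poitou--Tate duality \cite[(7.2.6), (8.6.7)]{NSW08}. For a finite Galois module $M$ with Cartier dual $M'$ these give perfect pairings
$$
H^2(F,M)\times H^0(F,M')\to\QQ/\ZZ,\qquad \Sha^2(K,M)\times\Sha^1(K,M')\to\QQ/\ZZ.
$$
Here $F$ is a non-archimedean completion of the number field $K$, and $\Sha^i$ is the group of classes which are trivial at all places. For both pairings, restriction to a finite extension is dual to corestriction.

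\begin{lem}\label{H2.lem}
Let $K$ be a number field and let $M$ be a finite Galois module over $K$. Assume that $eM=0$ and that the Galois group acts through a group of exponent dividing $e$. Then every $\alpha\in H^2(K,M)$ vanishes over an extension of degree $e^3$.
\end{lem}

\begin{proof}
Let $F$ be a non-archimedean completion of $K$ and let $F'/F$ be unramified of degree $e^2$. We first show that $H^2(F,M)\to H^2(F',M)$ is zero, or equivalently that the norm $H^0(F',M')\to H^0(F,M')$ is zero. For this we may assume that $M$ is a non-trivial $p$-group. Let $q$ be the largest power of $p$ dividing $e$, so that $M'=\Hom(M,\mu_q)$. Every element of the Galois group acts on $M'$ with an order whose $p$-part divides $q$. Let a generator $\sigma$ of $\Gal(F'/F)$ act on $H^0(F',M')$ with order $n$. Then $q$ divides $e^2/n$, and the norm is
$$
\frac{e^2}{n}(1+\sigma+\dots+\sigma^{n-1})=0.
$$

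The class $\alpha$ is inflated from a finite Galois extension. At a finite place unramified in this extension it comes from $H^2(\hat\ZZ,M)=0$. So $\alpha$ is trivial outside a finite set $S$ of places. We may assume that $S$ contains a finite place and no complex place, and that it contains real places only if $e$ is even. By weak approximation and Krasner's lemma there is an extension $L/K$ of degree $e^2$ in which the finite places in $S$ are inert and the real places in $S$ have only complex extensions. Then $\alpha_L\in\Sha^2(L,M)$.

Let $E/L$ be a finite Galois extension over which $M'$ has trivial action. Let $L'/L$ be of degree $e$ and totally ramified at a prime which is unramified in $E$. Then $\Gal(EL'/L')\simeq\Gal(E/L)$. Any $\beta\in\Sha^1(L',M')$ vanishes over $EL'$, by Chebotarev's theorem. Hence $\beta$ is inflated from $\Gal(EL'/L')$, and so it is the restriction of a class $\beta_0\in H^1(L,M')$. Its corestriction is $e\beta_0=0$. By duality the restriction $\Sha^2(L,M)\to\Sha^2(L',M)$ is zero, and $\alpha_{L'}=0$.
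\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient.thm}]
(1) Let $N=N_0\supset\dots\supset N_\ell=\{1\}$ be the derived series. The obstruction to lifting a $G/N_i$-torsor over a number field $K$ to $G/N_{i+1}$ lies in $H^2(K,N_i/N_{i+1})$, where the Galois group acts through $G/N_i$. Applying Lemma~\ref{H2.lem} $\ell$ times, we see that every $G/N$-torsor over $K$ lifts to $G$ over an extension of degree $e^{3\ell}$. Let $X\to Y$ be a family of dimension $\ed_kG$ having all $G$-torsors as members. The claim follows from Corollary~\ref{ad.cor} applied to $X/N\to Y$.

(2) We use the classical reduction to Frattini kernels. Let $H\subset G$ be minimal among the subgroups with $HN=G$. Then $H\cap N$ lies in every maximal subgroup of $H$, and so it is nilpotent. Set $d:=\ed_kG\geq1$.

By \cite{KM08}, each Sylow subgroup $P$ of $H\cap N$ has a faithful complex representation of dimension at most $d$. Its irreducible constituents are monomial, of dimensions $p^a\leq d$. The image of $P$ in such a constituent is an extension of a $p$-subgroup of $S_{p^a}$ by an abelian group, so its derived length is at most $a+1$. Thus the derived length $\ell$ of $H\cap N$ satisfies $2^\ell\leq2d$. Since $G/N\simeq H/(H\cap N)$, part (1) gives
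$$
\ad_kG/N<e^{3\ell}(d+1)\leq(2d)^{3\log_2e}\cdot2d.\qedhere
$$
\end{proof}

\begin{cor}\label{nilpotent.cor}
For all $c,e\geq1$ there is a constant $\gamma(c,e)$ with the following property. If $G$ is nilpotent of class at most $c$, has exponent dividing $e$ and is generated by $n$ elements, then $\ad_kG\leq\gamma(c,e)\,n^c$. In particular, $\ad_kG\leq\gamma(c,e)(\log_2|G|)^c$.
\end{cor}

\begin{proof}
Let $\Phi_n$ be the group on $x_1,\dots,x_n$ which is free among the groups of class at most $c$ and exponent dividing $e$. It is finite, and we may assume that $n\geq c$. For a set $I$ of $c$ indices let $\rho_I\colon\Phi_n\to\Phi_n$ be the endomorphism which fixes the $x_i$ with $i\in I$ and kills the others. Its image is isomorphic to $\Phi_c$.

It is well known that the $\rho_I$ have trivial common kernel (cf.\ \cite[Chapter 3]{Ne67}). Indeed, each factor of the lower central series is spanned by iterated commutators involving at most $c$ of the $x_i$. The endomorphisms which kill a single generator act on this factor as commuting idempotents. So the factor is the direct sum of subgroups $A_J$ with $|J|\leq c$, where $A_J$ is spanned by the commutators involving exactly the $x_j$ with $j\in J$. The map $\rho_I$ is the projection onto $\bigoplus_{J\subset I}A_J$. Hence the $\rho_I$ are jointly injective on each factor.

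Thus $\Phi_n$ embeds in a product of $\binom nc$ copies of $\Phi_c$, and $\ed_k\Phi_n\leq\binom nc|\Phi_c|$. Since $G$ is a quotient of $\Phi_n$, we can apply Theorem~\ref{quotient.thm}(1) with $\ell\leq c$.
\end{proof}

\section{A parametric polynomial}\label{polynomial.section}

Proposition~\ref{secant.prop} gives no control over the rationality of the base of the family. For $2^{1+2m}_+$ one can obtain an open subset of an affine space. Recall that a generic polynomial for $G$ has at least $\ed_kG$ parameters \cite{JLY02}.

\begin{thm}\label{polynomial.thm}
Let $G=2^{1+2m}_+$. There is a polynomial
$$
P\in\QQ(t_1,\dots,t_{2m+3})[X]
$$
with Galois group $G$ such that every Galois extension with group $G$ of every number field $K$ is the splitting field of a specialization of $P$ at a point of $K^{2m+3}$.
\end{thm}

We write $(a,b)$ for the Brauer class of a quaternion algebra. The following observation is also needed in the next section.

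\begin{lem}\label{twist.lem}
Let $\{\pm1\}$ be a central subgroup of $G$ and let $X\to Y$ be a family for $G$. Twist its pullback to $Y\times\Gm$ by the $\{\pm1\}$-torsor given by $\sqrt u$, where $u$ is the coordinate on $\Gm$. Let $T$ be a $G$-torsor over $K$ and let $y\in Y(K)$ be such that $T/\{\pm1\}\simeq X_y/\{\pm1\}$. Then $T$ is the fiber of the new family over $(y,u)$ for all $u$ in some coset of $K^{*2}$.
\end{lem}

\begin{proof}
After conjugation, the homomorphisms $\Gal(\bar K/K)\to G$ which define $T$ and $X_y$ agree modulo $\{\pm1\}$. So they differ by a quadratic character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polynomial.thm}]
Set $\bar G:=G/Z(G)\simeq(\ZZ/2)^{2m}$. In a suitable basis the class of the extension $G$ of $\bar G$ is $\sum\xi_i\cup\eta_i$. Thus a $\bar G$-torsor is given by square classes $a_1,b_1,\dots,a_m,b_m$, and it lifts to $G$ if and only if $\sum(a_i,b_i)=0$.

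Take the $2m+2$ independent variables $t,r,s,c_1,\dots,c_{m-1},z_1,\dots,z_m$, and set
$$
c_m:=\frac{r^2-ts^2}{c_1\cdots c_{m-1}},\qquad a_i:=t(1-c_i),\qquad b_i:=c_i(1-a_iz_i^2).
$$
Since $(a_i,1-a_iz_i^2)=0$ and $(1-c_i,c_i)=0$, we have
\begin{equation}\label{symbol.eqn}
(a_i,b_i)=(t,c_i).
\end{equation}
Hence $\sum(a_i,b_i)=(t,r^2-ts^2)=0$. So the $\bar G$-torsor given by the $a_i$ and $b_i$ lifts to a $G$-torsor over a dense open subset of $\Aff^{2m+2}_\QQ$.

The $a_i$ and $b_i$ are independent modulo squares. To see this, use first the divisors $a_iz_i^2=1$ and then the divisors $c_i=1$. As $Z(G)$ is the Frattini subgroup of $G$, our $G$-torsor is connected. Adding the variable $u$ of Lemma~\ref{twist.lem}, we get a connected $G$-torsor over an open subset of $\Aff^{2m+3}_\QQ$. Let $P$ be the minimal polynomial of a primitive element of its generic fiber. On a dense open set the fibers of the torsor are given by the specializations of $P$. In view of Lemma~\ref{twist.lem}, it is enough to prove the following.

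\smallskip\noindent
{\bf Claim:} {\it Let $K$ be a number field and let $\alpha_i,\beta_i\in K^*$ satisfy $\sum(\alpha_i,\beta_i)=0$. Then the points of $K^{2m+2}$ at which $a_i\in\alpha_iK^{*2}$ and $b_i\in\beta_iK^{*2}$ for all $i$ are Zariski dense.}
\smallskip

By Lemma~\ref{brauer.lem} there are infinitely many non-squares $t\in K$ such that $K(\sqrt t)$ splits every $(\alpha_i,\beta_i)$. Fix one of them and consider the affine quadric surfaces
$$
Q_i\colon\quad1-\alpha_ix^2/t=\beta_i(y^2-\alpha_iw^2).
$$
The form $\langle\alpha_i/t,\beta_i,-\alpha_i\beta_i,-1\rangle$ has determinant $t$. Over $K(\sqrt t)$ it is the negative of the norm form of $(\alpha_i,\beta_i)$, and so it is isotropic there. If it were anisotropic over $K$, it would contain a multiple of $\langle1,-t\rangle$. The orthogonal complement would then have determinant $-1$ and be hyperbolic, which is absurd. So the form is isotropic over $K$, and $Q_i(K)$ is dense in $Q_i$.

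For a general point of $Q_i(K)$ put $c_i:=1-\alpha_ix^2/t$ and $z_i:=w/(xy)$. Then
$$
a_i=\alpha_ix^2,\qquad b_i=\beta_i\Bigl(\frac{y^2-\alpha_iw^2}{y}\Bigr)^2.
$$
The map $(c_i,z_i)\colon Q_i\dashrightarrow\Aff^2$ is dominant, because $c_i$ is a non-constant function of $x$ and $w/y$ is non-constant when $x$ is fixed. So we obtain a dense set of points $(c_1,z_1,\dots,c_m,z_m)\in K^{2m}$. For each of them (\ref{symbol.eqn}) gives
$$
(t,c_1\cdots c_m)=\sum(\alpha_i,\beta_i)=0.
$$
Hence the conic $r^2-ts^2=c_1\cdots c_m$ has a dense set of $K$-points. This proves that the points in question are dense in the hyperplane given by our value of $t$. There are infinitely many such values, and the claim follows.
\end{proof}

\section{Double covers of symmetric groups}\label{double.section}

Let $n\geq5$. Denote by $\tilde S_n$ either of Schur's two double covers of $S_n$, and by $\tilde A_n\subset\tilde S_n$ the preimage of $A_n$. Let $s(n)$ be the sum of the binary digits of $n$. Reichstein and Shukla \cite{RS} showed that
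$$
\ed_k\tilde S_n\geq2^{\lfloor(n-s(n))/2\rfloor},\qquad\ed_k\tilde A_n\geq2^{\lfloor(n-s(n)-1)/2\rfloor}.
$$

\begin{thm}\label{double.thm}
For every number field $k$ we have $\ad_k\tilde A_n\leq\ad_k\tilde S_n\leq3n$.
\end{thm}

\begin{proof}
The first inequality holds for any subgroup $H\subset G$. Indeed, an $H$-torsor is a member of $X\to X/H$ if the induced $G$-torsor is a member of $X\to X/G$.

The field of cross-ratios of $n$ variables has transcendence degree $n-3$, and $S_n$ acts faithfully on it \cite{BR97}. This gives an $S_n$-torsor over an irreducible variety $B$ of dimension $n-3$ whose restriction to any dense open subset has all $S_n$-torsors as members.

Let $\langle a_1,\dots,a_n\rangle$ be the trace form of the associated \'etale algebra over $k(B)$, and set $d_j:=a_1\cdots a_j$. By Serre's formula \cite{Se84}, the obstruction to lifting the torsor over $k(B)$ to $\tilde S_n$ is
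$$
\omega=\sum_{i<j}(a_i,a_j)+(d_n,d_{n+1}),
$$
where $d_{n+1}:=2$ or $-2$, depending on the cover. We have
$$
\sum_{i=1}^{j-1}(a_i,a_j)=(d_{j-1},d_{j-1}d_j)=(d_{j-1},d_j)+(d_{j-1},-1),
$$
and therefore
$$
\omega=\sum_{j=2}^{n+1}(d_{j-1},d_j)+(d_1\cdots d_{n-1},-1).
$$
Two consecutive terms of the sum add up to the single class $(d_j,d_{j-1}d_{j+1})$. So $\omega$ is a sum of $\lambda:=\lceil n/2\rceil+1$ quaternion classes.

Shrink $B$ so that their entries are units, and let $Z\to B$ be the fiber product of the $\lambda$ corresponding conic bundles. Then $\omega$ vanishes over $k(Z)$. So the pullback of our torsor lifts to an $\tilde S_n$-torsor over a dense open set $Z^\circ\subset Z$. Shrinking $B$ again, we may assume that $Z^\circ$ meets every fiber of $Z\to B$. Lemma~\ref{twist.lem} gives a family for $\tilde S_n$ over $Z^\circ\times\Gm$. Its dimension is $n-2+\lambda$.

Let $T$ be an $\tilde S_n$-torsor over a number field $K\supset k$, and choose $b\in B(K)$ with fiber $T/\{\pm1\}$. By Lemma~\ref{brauer.lem} there is a quadratic extension $L/K$ over which $Z_b$ becomes $(\PP^1)^\lambda$. Then $Z^\circ$ has an $L$-point over $b$, and $T_L$ is a member of our family by Lemma~\ref{twist.lem}. Corollary~\ref{ad.cor} now gives
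$$
\ad_k\tilde S_n\leq2(n-1+\lambda)-1\leq3n.\qedhere
$$
\end{proof}

\section{Accessory irrationalities}\label{accessory.section}

Now let $k$ be any field of characteristic zero containing $\zeta_p$. Let $G$ be a $p$-group and let $T$ be the generic $G$-torsor, over $K=k(V)^G$. Following Shukla \cite{Sh26}, let $\ed_k^{[d]}G$ be the minimum of $\ed_kT_L$ over the extensions $L/K$ of degree at most $d$. Taking $L=k(V)^H$ one finds
\begin{equation}\label{subgroup.eqn}
\ed_k^{[d]}G\leq\min\{\ed_kH\mid[G:H]\leq d\}.
\end{equation}
Shukla proves equality for abelian groups when $k$ has enough roots of unity. In \cite[\S10]{Sh26} he asks about this ``subgroup formula'' for $p$-groups in general, and he singles out $\ZZ/p^n$, $n\geq3$, as the first open case. We show that the formula holds in this case if $p$ is odd or $\sqrt{-1}\in k$, and that it fails in general.

\begin{prop}\label{cyclic.prop}
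Assume that $p$ is odd or that $\sqrt{-1}\in k$. Then equality holds in {\rm(\ref{subgroup.eqn})} for $G=\ZZ/p^n$ and all $d$.
\end{prop}

\begin{proof}
Let $p^j\leq d<p^{j+1}$. We may assume that $j<n$. Set $a:=[k(\zeta_{p^n}):k]$, which is a power of $p$. By \cite{Fl08} or \cite{KM08} we have $\ed_kG=a$. Under our assumption on $k$, the right hand side of (\ref{subgroup.eqn}) is $\max(1,a/p^j)$.

Let $[L:K]\leq d$. If $\ed_kT_L=0$, then $T$ splits over $L\bar k$. But $T$ remains connected over $K\bar k$, so this would force $d\geq p^n$. Hence $\ed_kT_L\geq1$.

Let $K'$ be the fixed field of a Sylow $p$-subgroup in a Galois closure of $L/K$, and set $L':=LK'$. Then $[K':K]$ is prime to $p$, so $\ed_kT_{K'}=a$. The degree $[L':K']$ is a power of $p$ not exceeding $d$. Corollary~\ref{degree.cor} gives
$$
a+1\leq p^j(\ed_kT_{L'}+1)\leq p^j(\ed_kT_L+1).
$$
If $p^j$ divides $a$, it follows that $\ed_kT_L\geq a/p^j$.
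\end{proof}

\begin{exa}
Let $p$ be odd and let $G:=\mu_p^p\rtimes\ZZ/p$ act on $V=k^p$ by monomial matrices. Every subgroup of index at most $p$ has essential dimension $p$, by \cite{KM08}. For $\mu_p^p$ this is clear. Any other such subgroup contains a non-diagonal matrix and the commutator $\op{diag}(\zeta_p,\zeta_p^{-1},1,\dots,1)$. So it is not abelian, and it has no faithful representation of dimension less than $p$.

On the other hand, let $f:=x_1^p+\dots+x_p^p\in K$ and $L:=K(\sqrt[p]{f})$. The map $v\mapsto v/\sqrt[p]{f(v)}$ sends $T_L$ equivariantly to the free locus of the hypersurface $f=1$. Hence $\ed_k^{[p]}G\leq p-1$, and the inequality (\ref{subgroup.eqn}) is strict, even for $k=\CC$.
\end{exa}

\end{document}
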